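\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathbf m}
\newcommand{\om}{\omega}

\begin{document}
\title{Lagrangian Piunikhin-Salamon-Schwarz morphisms in all degrees}
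\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers constructed PSS morphisms between the singular homology and the Floer homology of a monotone Lagrangian submanifold $L$, in a range of degrees set by the minimal Maslov number $N_L$. We extend both morphisms to all degrees and compute their composition. Singular homology is replaced by $\Tor$ and $\Ext$ over a truncation of the chains on the based loop space, which changes nothing in Albers' range. As a result, aspherical $L$ with $N_L\geq3$ are wide, essential ones have non-zero Floer homology, and for displaceable $L$ the sum of $N_L$ and the Toomer invariant is at most $\dim L+2$.

We then prove an intersection bound without monotonicity, in which only holomorphic curves of small Maslov index restrict the Hofer norm. Examples for all $2\leq N_L<\dim L$ show that the truncation is optimal.
\end{abstract}
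\maketitle
\tableofcontents

\section{Main results}

\begin{Thm}\label{thm:main}
Let $L$ be a closed, connected, monotone Lagrangian submanifold of a closed symplectic manifold $(M^{2n},\om)$, with $2\leq N_L<\infty$. Let $R_L$ be the algebra obtained from $C_*(\Omega L;\Z/2)$ by truncating above degree $N_L-2$ and dividing by the class $w_L\in H_{N_L-2}(\Omega L;\Z/2)$ of the boundaries of minimal holomorphic disks. Then for every non-degenerate Hamiltonian $H$ and \emph{every} $k\in\Z$ there are homomorphisms
\[
\rho_k:\Ext_{R_L}^{n-k}\longrightarrow\HF_k(L,\phi_H(L)),\qquad
\varphi_k:\HF_k(L,\phi_H(L))\longrightarrow\Tor^{R_L}_k ,
\]
compatible with continuation maps. If $p_*:H_*(L)\to\Tor^{R_L}_*$ and $p^*:\Ext_{R_L}^*\to H^*(L)$ denote the natural maps, the following holds.
\begin{enumerate}
\item $\varphi_k\circ\rho_k=p_*\circ\PD\circ p^*$, and $\varphi_l\circ\rho_k=0$ if $l<k$ and $l\equiv k$ mod $N_L$.
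\item The maps $p_*,p^*$ are isomorphisms in degrees $\leq N_L-2$. They identify $\varphi_k$ for $k\leq N_L-2$, and $\rho_k$ for $k\geq n-N_L+2$, with the morphisms of Albers \cite{Alb08}.
\item Let $b_k^{R_L}(L)$ be the rank of $p_*\circ\PD\circ p^*$ on $\Ext_{R_L}^{n-k}$. Then
\[
\dim\HF_k(L,\phi_H(L))\;\geq\sum_{l\equiv k\ (N_L)}b_l^{R_L}(L).
\]
\end{enumerate}
\end{Thm}

We explain the notation. Coefficients are always in $\F=\Z/2$, and $\pi=\pi_1(L)$. Put $A=C_*(\Omega L)$. Its truncation $A^{(j)}=A/(A_{>j}+\partial A_{j+1})$ retains the homology of $\Omega L$ in degrees $\leq j$. Thus $A^{(0)}=\F[\pi]$ and $R_L=A^{(N_L-2)}/(w_L)$, with $w_L$ as in definition \ref{def:w}. For an augmented quotient $p:A\to R$ we abbreviate $\Tor^R=\Tor^R(\F,\F)$ and $\Ext_R=\Ext_R(\F,\F)$. The maps $p_*,p^*$ come from the classical identities $\Tor^A=H_*(L)$ and $\Ext_A=H^*(L)$. The numbers $b_k^R(L)$ are defined for any $R$ as in (3). Their sum $b^R(L)$ is the rank of the Poincar\'e pairing on the subring $\mathrm{im}\,p^*\subset H^*(L)$. It can only decrease when $R$ is replaced by a quotient. For $N_L\geq3$ the algebras $A^{(N_L-3)}$ and $\F[\pi]$ are quotients of $R_L$, so (3) contains bounds which depend only on $N_L$ and the homotopy type of $L$.

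\medskip
The starting point is Albers' adaptation \cite{Alb08} of the construction in \cite{PSS96}. His morphisms exist in the degrees listed in (2) and are mutually inverse for $n-N_L+2\leq k\leq N_L-2$. This range is empty unless $N_L\geq\frac n2+2$. Biran and Cornea \cite{BiC09} later gave a PSS isomorphism in all degrees between Floer homology and the homology of the pearl complex. The pearl differential counts holomorphic disks, so the question remains which classes of $L$ survive in Oh's spectral sequence \cite{Oh96}. One calls $L$ \emph{wide} if all of them do and \emph{narrow} if none does.

The basic criterion in terms of the topology of $L$ uses the cup product, see Buhovsky \cite{Buh10} and \cite[theorem 1.2.2]{BiC09}. If $H^*(L)$ is generated as a ring in degrees $\leq N_L-2$, then $L$ is wide. If it is generated in degrees $\leq N_L-1$, then $L$ is wide or narrow. By (2), our subring $\mathrm{im}\,p^*$ contains all products of classes of degree $\leq N_L-2$. For $N_L\geq3$ it also contains every class pulled back from $B\pi$, whatever its degree and whether or not it is a product.

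Several ingredients of the proof are due to others. Floer complexes with coefficients in $C_*(\Omega L)$ were introduced by Barraud and Cornea \cite{BaC06,BaC07a}, who also studied their truncation in the presence of bubbling \cite{BaC07b}. Coefficients in $\F[\pi]$ give Damian's lifted Floer homology \cite{Dam12}, where $w_L$ appears as an obstruction for $N_L=2$. The use of disk boundaries as chains in a loop space goes back to Fukaya \cite{Fuk06}. Bonciocat \cite{Bon25} lets $\Ext$-algebras of truncated ring spectra act on monotone Floer homology and makes Albers' isomorphism compatible with this action. The action in section \ref{sec:construction} is of the same kind. Our contribution is to build PSS morphisms in all degrees from such an action and to compute their composition.

\medskip
The second result needs no monotonicity. For a compatible almost complex structure $J$, let $\hbar_N(J)\in(0,\infty]$ be the least area of a non-constant $J$-holomorphic disk on $L$, or $J$-holomorphic sphere, of Maslov index less than $N$. The Maslov index of a sphere is $2c_1$.

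\begin{Thm}\label{thm:general}
Let $L$ be any closed, connected Lagrangian submanifold of a closed symplectic manifold, and let $N\geq3$. If the Hofer norm satisfies $\|H\|<\hbar_N(J)$ for some $J$, and $\phi_H(L)$ is transverse to $L$, then
\[
\#\big(L\cap\phi_H(L)\big)\geq b^{R}(L),\qquad R=A^{(N-3)}.
\]
\end{Thm}

For $N\geq n+2$ the right-hand side is the sum of the Betti numbers, so this contains Chekanov's theorem \cite{Che98}. For monotone $L$ and $N=N_L$ we have $\hbar_N=\infty$, so it also contains Albers' intersection bound. Some restriction on $H$ is necessary in general, because $S^1\times S^2$ has a Lagrangian embedding into $\C^3$ with vanishing Maslov class \cite{EEMS13}.

One would like to have full PSS isomorphisms whenever $L$ is not narrow, or at least to truncate one degree later when $w_L=0$. Neither is possible.

\begin{Thm}\label{thm:sharp}
For all $2\leq N\leq n-1$ there is a closed, connected, monotone Lagrangian submanifold $L$ of a symplectic torus $T^{2n}$ with $N_L=N$ and $w_L=0$, such that $H^*(L)$ is generated in degrees $\leq N$ and, for some non-degenerate $H$,
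\[
b^{R_L}(L)=\dim\HF_*(L,\phi_H(L))=\#\big(L\cap\phi_H(L)\big)=2^n<2^n+2^{n-N+1}=\dim H_*(L).
\]
\end{Thm}

\begin{Rmk}
In these examples the bound (3) is attained. It would be false with $A^{(N_L-1)}$ in place of $R_L$, since $p^*$ would then be onto by lemma \ref{lem:connectivity}.
\end{Rmk}

\begin{Rmk}
Biran and Cornea conjectured that monotone Lagrangians are wide or narrow. An example which is neither is given by Hicks \cite{Hic21}, who credits the idea to Abouzaid and Auroux. Theorem \ref{thm:sharp} determines the exact range: the dichotomy holds for a pair $(n,N_L)$ if and only if $N_L\geq n$. Indeed, for $N_L\geq n$ it follows from the criterion quoted above, except for homology spheres, where the rank of Floer homology is $0$ or $2$ anyway.
\end{Rmk}

\section{Applications}

Unless stated otherwise, $L$ is as in theorem \ref{thm:main}.

\begin{Cor}\label{cor:aspherical}
Assume that $N_L\geq3$ or $w_L=0$. If $L$ has a map of odd degree to a closed aspherical $n$-manifold $X$, then $\dim\HF_*(L,\phi_H(L))\geq\dim H_*(X)$. If $L$ itself is aspherical, then $\bigoplus_k\rho_k:H^*(L)\to\HF_*(L,\phi_H(L))$ is an isomorphism.
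\end{Cor}

\begin{proof}
The algebra $\F[\pi]$ is a quotient of $R_L$, and a map $f:L\to X$ factors through $B\pi$. So $\mathrm{im}\,p^*$ contains $f^*H^*(X)$. If the degree is odd, $f^*$ preserves the Poincar\'e pairing, and (3) applies. If $L$ is aspherical, $A\to R_L$ is a quasi-isomorphism. Then $\bigoplus\rho_k$ is injective by (1), and it is onto because $\dim\HF_*\leq\dim H_*(L)$ \cite{Oh96}.
\end{proof}

The remaining aspherical case is settled in section \ref{sec:aspherical}, with the following result. For tori it is a form of the known description by matrix factorizations, see \cite{Smi21}.

\begin{Prop}\label{prop:aspherical}
If $L$ is aspherical, $N_L=2$ and $w_L\neq0$, then $\HF_k(L,\phi_H(L))\cong\Tor_k^{\F[\pi]/(w_L)}$ for all $k\geq n$.
\end{Prop}

We call $L$ \emph{essential} if $[L]$ has non-zero image in $H_n(B\pi;\F)$. The connected sum of a closed aspherical manifold with any closed manifold is an example.

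\begin{Cor}\label{cor:essential}
If $L$ is essential and narrow, for instance displaceable, then $N_L=2$. Moreover, some element $g\neq1$ of $\pi$ bounds a disk of Maslov index $2$ and has a centralizer of finite index.
\end{Cor}

\begin{proof}
We have $p_*[L]=\varphi_n\rho_n(1)=0$. Hence $A\to\F[\pi]$ does not factor through $R_L$, which forces $N_L=2$ and $w_L\neq0$. The element $w_L\in\F[\pi]$ is central and has augmentation zero. Any $g\neq1$ in its support has the stated properties.
\end{proof}

Under the assumption of displaceability, this generalization of Audin's conjecture was known for aspherical $L$ \cite{Fuk06,Dam12}, and for orientable $L$ whose universal cover has no homology in odd degrees \cite{Dam12}. For Lagrangians in $\C^n$, S.~Li \cite{Li26} has recently studied fundamental groups by means of Floer theory on based loops, and in that setting the corollary may overlap with his results.

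The \emph{Toomer invariant} $\mathrm t(L)$ is the least $r$ such that $[L]\in\Tor^A_n$ is represented by words of length $\leq r$ in the bar construction of $C_*(\Omega L)$ \cite{Too74}. It lies between the cup-length and the normalized Lusternik-Schnirelmann category. For essential $L$ it equals $n$.

\begin{Cor}\label{cor:toomer}
\begin{enumerate}
\item If $L$ is narrow, then $N_L+\mathrm t(L)\leq n+2$.
\item Let $L$ be any closed, connected, displaceable Lagrangian submanifold, not necessarily monotone. For every compatible $J$ there is a non-constant $J$-holomorphic disk or sphere of Maslov index at most $n+2-\mathrm t(L)$ whose area is at most the displacement energy of $L$.
\end{enumerate}
\end{Cor}

\begin{proof}
In the first case $p_*[L]=0$, and lemma \ref{lem:connectivity} applies with $d=N_L-2$. In the second case put $N=n+3-\mathrm t(L)\geq3$ and $R=A^{(N-3)}$. The same lemma gives $p_*[L]\neq0$, so $b^R(L)>0$. By theorem \ref{thm:general}, $\hbar_N(J)$ is at most the displacement energy.
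\end{proof}

\begin{Rmk}
Equality in the first statement occurs for all $2\leq N_L\leq n$. Polterovich's submanifold $(S^{N-1}\times S^1)/\pm1\subset\C^N$ is monotone with minimal Maslov number $N$ \cite{Pol91a}. Place it in a large torus and multiply by a linear Lagrangian $T^{n-N}\subset T^{2n-2N}$. The product is displaceable and has cup-length at least $n-N+2$. We do not know whether, for displaceable $L$, the Toomer invariant can be replaced by the category itself.
\end{Rmk}

\section{Elements of Floer theory with loop space coefficients}

\subsection{The bar construction}

To avoid choosing base paths we let the base point vary. For $q,q'\in L$ let $A(q,q')$ be the normalized cubical chains on the space of Moore paths from $q$ to $q'$. Concatenation, written from left to right, makes $A$ a differential graded category. Counting points gives an augmentation $\aug:A(q,q')\to\F$. Let $R$ be the quotient of $A$ by a differential graded ideal on which $\aug$ vanishes.

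The bar complex $B(R)$ is spanned by multilinear words $[a_1|\dots|a_r]$ of composable elements of $R$, with one empty word for each point of $L$. A word has degree $\sum(\deg a_i+1)$, and
\begin{align*}
d[a_1|\dots|a_r]={}&\sum_i[\dots|\partial a_i|\dots]+\sum_i[\dots|a_ia_{i+1}|\dots]\\
&+\aug(a_1)[a_2|\dots|a_r]+\aug(a_r)[a_1|\dots|a_{r-1}].
\end{align*}
Since $L$ is connected, all objects are equivalent, and restricting to one base point does not change the homology. Thus $B(R)$ computes $\Tor^R$. Its linear dual computes $\Ext_R$, with the product dual to cutting a word in two.

Let $P(q)$ be the chains on the contractible space of Moore paths starting at $q$. Define $B(A;P)$ using words $[a_1|\dots|a_r]\xi$ with $\xi\in P$. The last term of the differential becomes $[a_1|\dots|a_{r-1}]a_r\xi+[a_1|\dots|a_r]\partial\xi$. There are chain maps
\begin{equation}\label{eq:EM}
B(A)\longleftarrow B(A;P)\longrightarrow C_*(L).
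\end{equation}
The left one applies $\aug$ to $\xi$. The right one vanishes for $r>0$ and takes end points of paths for $r=0$. By the theorem of Eilenberg and Moore both are quasi-isomorphisms, and the resulting identification $\Ext_A=H^*(L)$ is multiplicative, see \cite{FHT95}.

\begin{Lemma}\label{lem:connectivity}
Suppose that $A\to R$ is bijective on $H_i$ for $i<d$ and onto on $H_d$. Then $p_*$ and $p^*$ are bijective in degrees $\leq d$. If $p_*[L]=0$, then $\mathrm t(L)\leq n-d$.
\end{Lemma}

The hypothesis holds for $R=A^{(d-1)}$, and for $R=R_L$ with $d=N_L-2$.

\begin{proof}
We use one base point and filter by word length. By the K\"unneth formula, the cone of the map on words of length $s\geq1$ has no homology in degrees $\leq s+d$. Hence, for $r\geq0$, the map
\[
H_k\big(B(A)/B^{\leq r}(A)\big)\longrightarrow H_k\big(B(R)/B^{\leq r}(R)\big)
\]
is bijective for $k\leq r+d$. The case $r=0$ gives the first claim. If $p_*[L]=0$, then $d<n$, and the case $r=n-d$ shows that $[L]$ comes from $B^{\leq n-d}(A)$.
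\end{proof}

\subsection{Moduli spaces and their chains}

We follow the conventions of \cite{Alb08}. The complex $\CF_*$ is generated by the contractible Hamiltonian chords from $L$ to $L$ and is graded mod $N_L$. A \emph{strip from $x$ to $y$} is a solution $u:\R\times[0,1]\to M$ of
\[
\partial_su+J_t(\partial_tu-X_H)=0
\]
with boundary on $L$, $u(+\infty)=x$ and $u(-\infty)=y$. We write $\M^i(x,y)$ for the space of strips of index $i$ modulo translation. \emph{Continuation strips} solve the equation with $s$-dependent data. For \emph{half strips} the Hamiltonian is cut off at one end, where $u$ converges to a point of $L$. All data are generic, so all solutions are regular.

Albers' morphisms
\[
\varphi_k^\Alb:\HF_k\to H^{n-k}(L)\cong H_k(L),\qquad \rho_k^\Alb:H^{n-k}(L)\to\HF_k
\]
are defined by half strips of index $k\leq N_L-2$ and $n-k\leq N_L-2$, respectively, whose end points are intersected with Morse cells. They commute with continuation maps. For the zero section of $T^*L$ they exist in all degrees and are mutually inverse \cite{KM05,Alb08}.

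Each of these solutions defines a Moore path in $L$. We follow $u(s,1)$ from $s=+\infty$ to $s=-\infty$ and parametrize by the energy swept out.

\begin{Thm}[Barraud, Cornea]\label{thm:chains}
Consider a collection of regular moduli spaces of the above kinds which are compact up to breaking, and which contains the spaces of all pieces of broken limits. Then the compactifications are topological manifolds with corners, whose faces are the products given by breaking once. The path maps extend continuously and take breaking to concatenation. The relative fundamental classes are represented by cubical chains such that the boundary of each chain is the sum of the product chains of its faces. These chains are chosen by induction on dimension, and any choice in low dimensions can be continued.
\end{Thm}

See \cite[section 2.2 and appendix]{BaC07a} and \cite{BaC06}, where the absence of holomorphic disks and spheres serves to guarantee compactness. Smooth versions are in \cite{Lar21} and, for monotone Lagrangians, in \cite{Bon25}.

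Until the end of section \ref{sec:PSS}, $L$ is monotone and $N=N_L$, unless stated otherwise. The index bounds the energy. A bubble carries index at least $N$, and all other components of a limit have non-negative index. Therefore spaces of index less than $N$ are compact up to breaking. For $1\leq i\leq N-1$ we obtain chains $m^i_{xy}\in A_{i-1}(x(1),y(1))$ from $\M^i(x,y)$. As matrices indexed by chords they satisfy
\begin{equation}\label{eq:MC}
\partial m^i=\sum_{j+l=i}m^jm^l .
\end{equation}
Put $m=\sum_{i<N}m^i$ and $D=\aug(m)$. We write Floer chains as row vectors and cochains as column vectors. The Floer differential is then $z\mapsto zD$.

\subsection{The disk class}

For $q\in L$ let $\mathcal D_q$ be the space of $J$-holomorphic disks of Maslov index $N$ with one boundary marked point mapped to $q$. Such disks are simple \cite{Laz11}, so for generic $J$ this is a manifold of dimension $N-2$. We view a disk as a half plane with the marked point at infinity and parametrize its boundary loop by energy, as for strips. Let $V\subset L$ be a small open ball around $q$. By minimality of the index, the only possible degeneration in $\mathcal D_q$ is a sphere attached to a constant disk. Thus the disks whose boundary leaves $V$ form a compact set.

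\begin{Def}\label{def:w}
The class $w_L\in H_{N-2}(\Omega_qL,\Omega_qV)\cong\widetilde H_{N-2}(\Omega_qL)\subset H_{N-2}(\Omega_qL)$ is the image of the fundamental class of $\mathcal D_q$.
\end{Def}

The same compactness holds along generic paths of pairs $(J,q)$. Hence $w_L$ is independent of $J$ and invariant under transport along paths in $L$. It therefore defines a central cycle in $A^{(N-2)}$ of augmentation zero, and $R_L=A^{(N-2)}/(w_L)$ is an augmented quotient of $A$.

\begin{Prop}\label{prop:curvature}
In $A^{(N-2)}$ we have $\partial m+m\cdot m=w_L\cdot\mathrm{Id}$. In particular, $\partial m=m\cdot m$ over $R_L$.
\end{Prop}

\begin{proof}
In degrees below $N-2$ this is \eqref{eq:MC}. In degree $N-2$, the $(x,y)$-entry of the left-hand side is the cycle $\sum_{j+l=N}(m^jm^l)_{xy}$ carried by the broken strips of index $N$. If a limit of strips of index $N$ contains a bubble, there is exactly one, and the rest has index zero. So the rest is the $s$-independent strip at $x=y$. For $x\neq y$, theorem \ref{thm:chains} therefore applies to $\M^N(x,y)$, and the cycle is a boundary.

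Let $x=y$ and $q=x(1)$. Let $X$ be the union of $\M^N(x,x)$, the broken strips, and the configurations consisting of the $s$-independent strip and a $J_1$-holomorphic disk in $\mathcal D_q$ attached on the side $t=1$. In the last configurations both components are regular and the evaluation maps at the node are transverse. The gluing theorem for one transverse boundary node (\cite[section 7.1]{FOOO09}, \cite[section 4]{BiC07}, and \cite{Oh93} for $N=2$) says that a neighborhood of such configurations is a collar. Hence $X$ is a manifold whose boundary is the disjoint union of the broken strips and $\mathcal D_q$. The path map is continuous on $X$, since near $\mathcal D_q$ all the energy goes into the disk.

In the remaining Gromov limits the bubble is a sphere or a disk on the side $t=0$. There the paths converge to the constant path at $q$. So the points of $X$ whose path leaves $V$ form a compact set, and $\partial X$ represents zero in $H_{N-2}(\Omega_qL,\Omega_qV)$. This proves the claim for $N>2$. For $N=2$ we also need that the cycle has augmentation zero, which is Oh's identity $D^2=0$ \cite{Oh93}.
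\end{proof}

The equation $\partial m=m\cdot m$ over the quotient $A^{(N-3)}$ already follows from \eqref{eq:MC}. The topological bounds for $N\geq3$ thus involve no gluing of disks.

\section{The Lagrangian Piunikhin-Salamon-Schwarz morphisms}\label{sec:PSS}

\subsection{The construction}\label{sec:construction}

Let $R=R_L$. The idea is to replace one moduli space of large index, which may bubble, by a word of moduli spaces of small index. Define a matrix $\mm$ by
\[
\mm_{xy}=\sum_{r\geq0}\ \sum_{x=x_0,x_1,\dots,x_r=y}[m_{x_0x_1}|\dots|m_{x_{r-1}x_r}].
\]
In each degree this is a finite sum in $B(R)$. The degree of a word is the sum of the indices of its strips. Since $\partial m=m\cdot m$, the first two sums in the bar differential cancel, and
\begin{equation}\label{eq:dm}
d\mm=D\mm+\mm D .
\end{equation}
For a homogeneous cochain $\alpha$ on $B(R)$ let $\hat\alpha=\alpha(\mm)$, a matrix over $\F$. By \eqref{eq:dm} and the definition of the product,
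\begin{equation}\label{eq:action}
\widehat{\delta\alpha}=D\hat\alpha+\hat\alpha D,\qquad \widehat{\alpha\beta}=\hat\alpha\hat\beta,\qquad\hat1=\mathrm{Id}.
\end{equation}
So $z\cdot\alpha=z\hat\alpha$ makes $\HF_*$ a right $\Ext_R$-module, and a class of degree $j$ lowers the degree by $j$.

\begin{Lemma}\label{lem:natural}
Continuation maps are module homomorphisms.
\end{Lemma}

\begin{proof}
Let $m,m'$ belong to two choices of data and chains. Continuation strips of index at most $N-1$ give a matrix $c$ over $R$ with $\partial c=mc+cm'$. The continuation map is $C=\aug(c)$. Let $\mathbf c$ be the sum of all words $[m|\dots|m|c|m'|\dots|m']$. The same cancellation as before gives
\[
d\mathbf c=D\mathbf c+\mathbf cD'+C\mm'+\mm C .
\]
For a cocycle $\alpha$, the matrix $\alpha(\mathbf c)$ is thus a chain homotopy between $\hat\alpha C$ and $C\hat\alpha'$.
\end{proof}

Since $N\geq2$, the class $\one=\rho_n^\Alb(1)\in\HF_n$ and the functional $\theta=\varphi_0^\Alb:\HF_0\to\F$ are always defined.

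\begin{Def}
For $k\in\Z$, $\alpha\in\Ext_R^{n-k}$ and a cycle $z\in\CF_k$ we set
\[
\rho_k(\alpha)=\one\cdot\alpha,\qquad \varphi_k(z)=\big[\text{degree $k$ part of }z\,\mm\,\theta\big]\in\Tor_k^R .
\]
\end{Def}

Equivalently, $\langle\beta,\varphi_k(z)\rangle=\theta(z\cdot\beta)$ for all $\beta\in\Ext^k_R$. By lemma \ref{lem:natural} both maps are independent of choices and compatible with continuation. By \eqref{eq:action},
\begin{equation}\label{eq:composition}
\langle\beta,\varphi_l\rho_k(\alpha)\rangle=\theta(\one\cdot\alpha\beta).
\end{equation}

\subsection{The composition}\label{sec:composition}

We compute the right-hand side of \eqref{eq:composition} in three steps.
\begin{enumerate}
\item For a small Hamiltonian, a strip either stays near $L$ or has an excess index of at least $N$.
\item The strips near $L$ compute the cap product on $H_*(L)$.
\item A word of total index at most $n$ which leads from degree $n$ to degree $0$ has no room for any excess.
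\end{enumerate}

The first two steps do not use monotonicity, and we state them so that they apply in section \ref{sec:general} too. Fix $J$, $E>0$ and $N\geq2$ such that
\begin{equation}\label{eq:star}
\text{all non-constant $J$-disks and $J$-spheres of area $\leq E$ have Maslov index $\geq N$.}
\end{equation}
Fix a small open Weinstein disk bundle $U\supset L$ and an extension $J'$ of $J|_U$ to $T^*L$ which is convex at infinity. Take a generic Hamiltonian $K$ and generic families of almost complex structures which are $C^\infty$-close to $0$ and $J$. Using cut-off functions, extend their restrictions to $U$ to data on $T^*L$ close to $0$ and $J'$.

The chords of $K$ are short and are the same in $M$ and in $T^*L$. In $T^*L$ a chord $x$ has a degree $|x|\in\{0,\dots,n\}$ and an action $\A(x)$. We have $|\A(x)|\leq\eta$, where $\eta\to0$ as $K\to0$. Let $C_i$ be the span of the chords of degree $i$. A strip or half strip $u$ in $M$ defines a class $[u]\in H_2(M,U;\Z)=H_2(M,L;\Z)$. For a strip from $x$ to $y$,
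\begin{equation}\label{eq:index}
\ind u=|x|-|y|+\mu[u],\qquad E(u)=\A(x)-\A(y)+\om[u].
\end{equation}
The half strips at $x$ used for $\varphi^\Alb$ and $\rho^\Alb$ have index $|x|+\mu[u]$ and $n-|x|+\mu[u]$, respectively. Their energy is close to $\om[u]$. We call $u$ \emph{thin} if its image lies in $U$. The next lemma is a variant of Oh's decomposition \cite{Oh96} and is proved in appendix \ref{app}.

\begin{Lemma}\label{lem:thin}
If the data are close enough to $(0,J)$, then every strip or half strip in $M$ of energy $\leq E$ is either thin or satisfies $\om[u]>0$ and $\mu[u]\geq N$. In $T^*L$ all strips and half strips are thin.
\end{Lemma}

It follows that the thin solutions form unions of components of the moduli spaces, and that these are exactly the moduli spaces of $T^*L$. A broken strip lies in such a component if and only if all its pieces are thin. Hence the thin parts of the $m^i$ are chains as in theorem \ref{thm:chains} for $T^*L$. We continue them to all indices and obtain a matrix $m_\loc$ over $A$ with $\partial m_\loc=m_\loc\cdot m_\loc$. We use the subscript $\loc$ for all objects formed in $T^*L$.

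\begin{Prop}\label{prop:local}
For $\gamma\in H^j(L)=\Ext_A^j$ and a $D_\loc$-cycle $z\in C_j$ we have
\[
z\,\hat\gamma_\loc\,\theta_\loc=\langle\gamma,\varphi^\Alb_\loc(z)\rangle .
\]
Moreover, $\one_\loc\hat\gamma_\loc$ represents $\rho^\Alb_\loc(\gamma)$.
\end{Prop}

\begin{proof}
Apply theorem \ref{thm:chains} to the half strips $u$ with $u(+\infty)=x$. We get chains $\xi_x\in P(x(1))$ of degree $|x|$. They form a column vector with $\partial\xi=m_\loc\xi$ and $\aug(\xi)=\theta_\loc$. In $B(A;P)$ we have $d(\mm_\loc\xi)=D_\loc\mm_\loc\xi$, so $z\mm_\loc\xi$ is a cycle.

The left map in \eqref{eq:EM} takes this cycle to $z\mm_\loc\theta_\loc$. The right map takes it to the cycle swept out by the end points $u(-\infty)$ of the half strips at $z$. Albers' Morse cocycle records the intersections of this cycle with the Morse cells, so the cycle represents $\varphi^\Alb_\loc(z)\in H_j(L)$. Pairing with $\gamma$ gives the first claim.

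Since $\varphi^\Alb_\loc(\one_\loc)=[L]$, we obtain for all $\gamma'\in H^{n-j}(L)$
\[
\langle\gamma',\varphi^\Alb_\loc(\one_\loc\hat\gamma_\loc)\rangle=\one_\loc\widehat{(\gamma\gamma')}_\loc\theta_\loc=\langle\gamma\gamma',[L]\rangle .
\]
So the isomorphism $\varphi^\Alb_\loc$ takes both $\one_\loc\hat\gamma_\loc$ and $\rho^\Alb_\loc(\gamma)$ to $\PD(\gamma)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By naturality we may take $H=K$. Condition \eqref{eq:star} holds for every $E$. Solutions of index $\leq N$ have $\mu[u]\leq N+n$, so by monotonicity we can fix $E$ in advance such that lemma \ref{lem:thin} applies to all of them. By the index formulas, half strips of index less than $N$ are thin. In particular $\one=\one_\loc$ and $\theta=\theta_\loc$ on chain level.

(1) Let $\gamma$ be a cocycle of degree $j$ on $B(R)$. A term of $\one\hat\gamma\theta$ comes from components of strips $u_1,\dots,u_r$ which lead from a chord of degree $n$ to a chord of degree $0$. By \eqref{eq:index},
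\[
j=\sum\ind u_i=n+\sum\mu[u_i].
\]
By lemma \ref{lem:thin} there are no terms if $j<n$, and all $u_i$ are thin if $j=n$. In the latter case proposition \ref{prop:local} gives $\one\hat\gamma\theta=\langle p^*\gamma,[L]\rangle$. Now put $\gamma=\alpha\beta$ in \eqref{eq:composition}. Its degree is $n-k+l$, and (1) follows.

(2) The first sentence is lemma \ref{lem:connectivity}. Let $k\leq N-2$ and let $z\in\CF_k=C_k\oplus C_{k+N}\oplus\cdots$ be a cycle. Its component $z_k\in C_k$ is a $D_\loc$-cycle, and $\varphi^\Alb_k(z)=\varphi^\Alb_\loc(z_k)$ because the half strips involved are thin. Words of degree $k$ which end at a chord of degree $0$ consist of thin strips. Hence, for $\beta\in\Ext_R^k$,
\[
\langle\beta,\varphi_k(z)\rangle=z_k\widehat{(p^*\beta)}_\loc\theta_\loc=\langle p^*\beta,\varphi_k^\Alb(z)\rangle .
\]
Next let $k\geq n-N+2$. Words of degree $n-k$ which start at a chord of degree $n$ consist of thin strips. By proposition \ref{prop:local}, the cycles representing $\rho_k(\alpha)$ and $\rho_k^\Alb(p^*\alpha)$ differ by $yD_\loc$ for some $y\in C_{k+1}$. We have $yD_\loc=yD$, since a strip of index one which is not thin would end in degree at least $k+N>n$.

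(3) For $l\equiv k$ choose a subspace $W_l\subset\Ext_R^{n-l}$ of dimension $b_l^R(L)$ on which $p_*\circ\PD\circ p^*$ is injective. Suppose that $\sum\rho_l(v_l)=0$ with $v_l\in W_l$ not all zero. Let $l$ be the least index with $v_l\neq0$. Applying $\varphi_l$ contradicts (1). So $\bigoplus W_l$ embeds into $\HF_k$.
\end{proof}

\subsection{Aspherical submanifolds of minimal Maslov number two}\label{sec:aspherical}

\begin{proof}[Proof of proposition \ref{prop:aspherical}]
The group $\pi$ is torsion-free. By B.~H.~Neumann's theorem its elements with finite conjugacy class form a torsion-free abelian subgroup $\Delta$. The central element $w_L$ lies in the domain $\F[\Delta]$, over which $\F[\pi]$ is free. Hence $w_L$ is not a zero divisor.

Take $H=K$ and join the points $x(1)$ to a base point, so that $m$ becomes a matrix over $\F[\pi]$. Write $m=d_0+d_1+\cdots$, where $d_i$ raises the degree $|x|$ by $2i-1$. By proposition \ref{prop:curvature}, $\sum_{i+j=l}d_id_j$ equals $w_L$ for $l=1$ and vanishes otherwise. The complex $F=(\F[\pi]\otimes C_*,d_0)$ is the lifted Floer complex in $T^*L$. It computes the homology of the universal cover \cite[theorem 2.1]{Dam12}, so it is a free resolution of $\F$.

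We now use the construction of Shamash and Eisenbud \cite{Eis80}. Let $R=\F[\pi]/(w_L)$ and $\bar F=F/w_LF$. Put $G=\bigoplus_{j\geq0}\bar Fs^j$ with $\deg s=2$ and differential $xs^j\mapsto\sum_{i\leq j}(xd_i)s^{j-i}$. Then $\bar F$ is a subcomplex, and $G/\bar F$ is $G$ shifted up by two. Since $w_L$ is not a zero divisor, $H_*(\bar F)$ is $\F$ in degrees $0$ and $1$ and vanishes otherwise. If $x$ generates $H_0(F)$, then $xd_1$ generates $H_1(\bar F)$, because $xd_1d_0=w_Lx$. So the connecting map $H_2(G/\bar F)\to H_1(\bar F)$ is bijective. The long exact sequence gives $H_0(G)=\F$, $H_1(G)=H_2(G)=0$, and $H_k(G)\cong H_{k-2}(G)$ for $k\geq3$. Thus $G$ is a free resolution of $\F$ over $R$. In degrees $\geq n-1$ the complex $\F\otimes_RG$ coincides with the Floer complex, and the claim follows.
\end{proof}

\section{Removing monotonicity}\label{sec:general}

We combine section \ref{sec:composition} with Chekanov's continuation argument \cite{Che98}.

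\begin{proof}[Proof of theorem \ref{thm:general}]
Choose $E$ with $\|H\|<E<\hbar_N(J)$, so that \eqref{eq:star} holds. By Gromov compactness \eqref{eq:star} also holds for all almost complex structures near $J$, and we only use those. Spaces of index less than $N$ and energy at most $E$ are then compact up to breaking. Choose $K$ as in lemma \ref{lem:thin}, and so small that $\kappa+2\eta<E$, where $\kappa=\|H-K\|$.

Let $\Lambda_0$ be the ring of finite sums of powers $T^a$ with real $a\geq0$ and coefficients in $\F$. Put $\Lambda=\Lambda_0/(T^E)$. We give each component of a space of strips the weight $T^{E(u)}$. This defines Floer complexes of $H$ and $K$ over $\Lambda$, because $N\geq3$. For $K$, equation \eqref{eq:MC} gives a matrix $m$ over $R\otimes\Lambda$ with $\partial m=m\cdot m$, and \eqref{eq:action} holds over $\Lambda$.

\medskip\noindent\textbf{Step 1: cycles and cocycles for $K$.}
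Multiply the $x$-entry of $\one_\loc$ by $T^{\eta-\A(x)}$ and the $x$-entry of $\theta_\loc$ by $T^{\eta+\A(x)}$. Call the results $\one$ and $\theta$. Strips of index one and energy at most $E$ which start in degree $n$ or end in degree $0$ are thin. With \eqref{eq:index} this gives $\one D=0$ and $D\theta=0$.

Let $r=b^R(L)$. Choose homogeneous cocycles $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r$ on $B(R)$ with $\langle p^*(\alpha_i\beta_j),[L]\rangle=\delta_{ij}$. Then $z_i=\one\hat\alpha_i$ is a cycle and $\zeta_j=\hat\beta_j\theta$ is a cocycle. In $z_i\zeta_j$ a word of strips $u_1,u_2,\dots$ has the weight $T^{2\eta+\sum\om[u_l]}$. Lemma \ref{lem:thin} and proposition \ref{prop:local} therefore give
\begin{equation}\label{eq:gram}
z_i\zeta_j=T^{2\eta}\big(\delta_{ij}+\text{positive powers of }T\big).
\end{equation}

\noindent\textbf{Step 2: comparison with $H$.}
The topological energy $E_{\rm top}(u)$ of a continuation strip is the difference of the actions of its ends, measured along $u$. It is locally constant and additive under breaking. For the linear homotopies from $K$ to $H$ and back, the usual energy identity gives $E(u)\leq E_{\rm top}(u)+\kappa_\pm$. The two constants are $\int_0^1\max(H_t-K_t)\,dt$ and $\int_0^1\max(K_t-H_t)\,dt$, so $\kappa_++\kappa_-=\kappa$. We count rigid solutions with the weights $T^{E_{\rm top}+\kappa_\pm}$ and obtain matrices $\Phi$ and $\Psi$.

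Deform the concatenated homotopy to the constant one through homotopies $K+\chi(s)(H-K)$, where $\chi$ rises from $0$ to a value at most $1$ and falls back to $0$. Along this family $E(u)\leq E_{\rm top}(u)+\kappa$, and we use the weights $T^{E_{\rm top}+\kappa}$. In all these counts, a solution with non-zero weight has energy less than $E$. A bubble would therefore lower the index by at least $3$, which is impossible in spaces of dimension at most one. Hence $\Phi$ and $\Psi$ are chain maps, and $\Phi\Psi$ is chain homotopic to $T^\kappa\,\mathrm{Id}$. Consequently
\[
(z_i\Phi)(\Psi\zeta_j)=T^\kappa z_i\zeta_j .
\]
The left-hand side is the product of an $r\times\nu$ matrix and a $\nu\times r$ matrix, where $\nu\leq\#(L\cap\phi_H(L))$ is the number of generators for $H$. Lift both matrices to the integral domain $\Lambda_0$. By \eqref{eq:gram} and $\kappa+2\eta<E$, their product is $T^{\kappa+2\eta}(\mathrm{Id}+\text{positive powers of }T)$. Its determinant is non-zero, so $\nu\geq r$.
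\end{proof}

\section{The truncation is optimal}

In this section we prove theorem \ref{thm:sharp}. We fold a Lagrangian torus so that two of its sheets are parallel, push one sheet through the other, and resolve the two double points by Polterovich surgery \cite{Pol91b}, in opposite ways.

Put $d=N+1\geq3$. On $T^*T^d$ we use coordinates $x+iy$ and $\om=dx\wedge dy$. A disk has area $-\oint y\,dx$. The \emph{phase} of a Lagrangian plane is the argument of the complex determinant of a real basis. The Maslov index of a disk is the change of phase along its boundary, divided by $\pi$.

\medskip\noindent\textbf{Step 1: a torus with two parallel sheets.}
For $0<h<1$ let $\gamma_h\subset T^*S^1$ be an embedded non-contractible circle which is a graph except for one S-shaped fold. We require that it meets the fibre $x=0$ exactly at the heights $0,h,1$ and is horizontal near $(0,0)$ and $(0,1)$. Between these two points it makes a left half-turn and then a right half-turn, and the two lobes cut off by the fibre have equal area. Along this arc, both $\int y\,dx$ and the change of phase vanish.

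Let $Q=\gamma_{1/3}\times\gamma_{2/3}\times T^{d-2}$. The line through $(1,1,0,\dots,0)$ and the origin in the fibre over $0$ meets $Q$ only in these two points. After a linear change of the coordinates $x$, and the dual change of $y$, the line is the $y_1$-axis. The two sheets of $Q$ which meet it are then
\[
\Pi_0=\{y=0\},\qquad\Pi_1=\{y=(1,0,\dots,0)\}.
\]
Their centers are joined by a path $\sigma$ in $Q$ along which $\int y\,dx$ and the change of phase vanish.

\medskip\noindent\textbf{Step 2: the local model.}
Let $g:\R^d\to\R$ equal $x_1$ outside a compact set and have exactly two critical points $z_0,z_1$, of indices $0$ and $1$, with $g(z_0)<g(z_1)$. We take $g$ to be quadratic near them. Replace $\Pi_1$ by the graph of $dg$, which crosses $\Pi_0$ at $z_0$ and $z_1$. On the graph the phase has the continuous branch $\sum\arctan\lambda_l$, where $\lambda_l$ are the eigenvalues of the Hessian. This branch vanishes far out.

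Let $S$ be the Hessian at $z_j$. In coordinates centered at $z_j$, the symplectic shears $(x,y)\mapsto(x-tS^{-1}y,y)$, $t\in[0,1]$, fix $\Pi_0$ and move the graph to $i\R^d$. They take its phase continuously to $(d-2j)\pi/2$. In the sheared coordinates we replace the double point by a neck $\{c(s)v: v\in S^{d-1}\}$. Here $c$ is an embedded curve in a quadrant of $\C\setminus\{0\}$, which comes in along the positive real axis and leaves along $\pm i\R_{>0}$. Across the neck the phase $\arg c'+(d-1)\arg c$ changes by $\pm(d-2)\pi/2$. We choose the sign $+$ at $z_1$ and $-$ at $z_0$. The result is an embedded Lagrangian $Y\subset\R^{2d}$ which equals $\Pi_0\cup\Pi_1$ outside a compact set.

Let $\ell_j$ be a path in $Y$ from a distant point of $\Pi_0$, through the neck at $z_j$, to a distant point $b$ of $\Pi_1$. Its change of phase is $\pm(d-2)\pi/2-(d-2j)\pi/2$. This is $0$ for $\ell_1$ and $-N\pi$ for $\ell_0$. Put $a_j=x_1(b)-\int_{\ell_j}y\,dx$. For small necks $a_j$ is close to $g(z_j)$, so $a_0<a_1$. Translating $Y$ in the direction $x_1$ preserves both planes and adds the same constant to $a_0$ and $a_1$. We may thus assume $a_1=0$ and $a_0<0$.

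\medskip\noindent\textbf{Step 3: insertion.}
The map
\[
(x_1,x',y_1,y')\longmapsto(\delta^2x_1,\delta x',y_1,\delta y')
\]
preserves $\Pi_0$ and $\Pi_1$ and multiplies $y\,dx$ by $\delta^2$. As $\delta\to0$ it moves the non-standard part of $Y$ into any given neighborhood of a fixed segment $I$ of the $y_1$-axis.

Choose a compactly supported Hamiltonian diffeomorphism $\phi$ such that $\phi(Q)$ meets $Q$ transversally in $2^d$ points. Since $1+d<2d$, after a small perturbation $\phi(I)$ misses $Q\cup I$ and $I$ misses $\phi(Q)$. The same then holds for a thin neighborhood $W$ of $I$, which we choose to meet $Q$ only in the two sheets. Let $L'$ be obtained from $Q$ by inserting the rescaled model in $W$. Then $L'\cap\phi(L')=Q\cap\phi(Q)$ consists of $2^d$ transverse points.

\medskip\noindent\textbf{Step 4: monotonicity.}
The manifold $L'$ is the connected sum of $T^d$ and two $S^{d-1}$-bundles over $S^1$. So $\pi_1(L')=\Z^d*\Z*\Z$ and $\dim H_*(L')=2^d+4$, and $H^*(L')$ is generated in degrees $\leq d-1=N$. Close up the rescaled paths $\ell_j$ through the centers of the sheets and along $\sigma$, going around the inserted region. The two loops are contractible in $T^*T^d$ and generate the kernel of $H_1(L';\Z)\to H_1(T^*T^d;\Z)$. Their areas and Maslov indices are
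\[
(\om,\mu)(\ell_1)=(0,0),\qquad(\om,\mu)(\ell_0)=(\delta^2a_0,-N).
\]
The area and the Maslov index of a disk depend only on the homology class of its boundary, which lies in this kernel. Since $a_0<0$, the submanifold $L'$ is monotone with minimal Maslov number $N$.

\medskip\noindent\textbf{Step 5: conclusion.}
Divide the fibres of $T^*T^d$ by a large lattice. This embeds $L'$ and the support of $\phi$ into $T^{2d}$, and it does not change the relative $\pi_2$. Let $L=L'\times T^{n-d}\subset T^{2n}$, with a linear second factor. Then $N_L=N$, the ring $H^*(L)$ is generated in degrees $\leq N$, and $\dim H_*(L)=2^n+2^{n-N+1}$. The product of $\phi$ with a small perturbation of the second factor gives $2^n$ transverse intersection points.

The boundary of a disk of Maslov index $N$ has a non-trivial component in the free product $\pi_1(L')$. Its conjugacy class is therefore infinite. The class $w_L$ is invariant under conjugation and is carried by finitely many of the corresponding components of $\Omega L$. Hence $w_L=0$. Finally, the projection $L\to T^n$ has degree one mod $2$, since points away from the folds have a single preimage. Theorem \ref{thm:main}(3) and the proof of corollary \ref{cor:aspherical} now give
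\[
2^n\leq b^{R_L}(L)\leq\dim\HF_*(L,\phi_H(L))\leq\#\big(L\cap\phi_H(L)\big)=2^n .
\]
This proves theorem \ref{thm:sharp}.\qed

\appendix
\section{Thin strips}\label{app}

\begin{proof}[Proof of lemma \ref{lem:thin}]
Consider data converging to $(0,J)$ and solutions $u_\nu$ of energy $\leq E$ which are not thin. It suffices to show that $\om[u_\nu]>0$ and $\mu[u_\nu]\geq N$ along a subsequence. We pass to subsequences freely.

Call a sequence $s_\nu\in\R$ \emph{escaping} if $u_\nu(\{s_\nu\}\times[0,1])\not\subset U$. For such a sequence, the translates $u_\nu(\cdot+s_\nu,\cdot)$ converge on compact sets, in Gromov's sense, to a $J$-holomorphic strip of finite energy with bubbles. By removal of singularities the limit is a connected configuration of $J$-disks and $J$-spheres. It meets both $L$ and $M\setminus U$, so it is not constant. Its area is therefore at least a positive constant $\hbar$ which depends only on $J$.

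It follows that there are at most $E/\hbar$ escaping sequences whose mutual distances tend to infinity. Choose a maximal collection $s^1_\nu,\dots,s^r_\nu$, where $r\geq1$. By maximality there is a constant $C$ such that $u_\nu(s,t)\in U$ whenever $|s-s^j_\nu|\geq C$ for all $j$. Enlarge $C$ so that all bubble points lie in $|s|<C$ and the limit strips map $|s|\geq C$ into $U$. For large $\nu$, the class $[u_\nu]\in H_2(M,U;\Z)$ is then the sum of the classes of the $r$ limit configurations. Their non-constant components have positive area at most $E$. By \eqref{eq:star} each has Maslov index at least $N$, and the first claim follows.

In $T^*L$ the energies tend to zero, and all solutions stay in a fixed compact set by convexity. There are no non-constant disks or spheres, so the same argument shows that there are no escaping sequences.
\end{proof}

\end{document}
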